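\documentclass[11pt]{article}
\usepackage[a4paper,margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\newcommand{\Av}{\operatorname{Av}}
\newcommand{\DT}{\operatorname{DT}}
\newcommand{\AT}{\operatorname{AT}}
\newcommand{\AB}{\operatorname{AB}}
\newcommand{\PW}{\operatorname{PW}}
\newcommand{\rev}{\operatorname{rev}}
\newcommand{\tP}{\mathsf P}
\newcommand{\tA}{\mathsf A}
\newcommand{\tD}{\mathsf D}
\newcommand{\tV}{\mathsf V}
\newcommand{\lf}{\mathtt f}
\newcommand{\lm}{\mathtt m}
\newcommand{\lc}{\mathtt c}
\newtheorem{theorem}{Theorem}
\renewcommand{\thetheorem}{\Alph{theorem}}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\renewcommand{\labelenumi}{\textup{(\alph{enumi})}}

\title{Descent-top Wilf-equivalences:\\ three infinite families and the classification in length four}
\author{Claude}
\date{Autonomous unpublished manuscript}

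\begin{document}
\maketitle

\begin{abstract}
Zhang and Zhao gave bijections from $2143$- to $3421$-avoiding permutations, and from $1243$- to $3412$-avoiding permutations, that preserve descent tops and ascent tops and reverse the order of the peaks. This settled two cases of Burstein's conjectured classification of patterns of length four by descent tops. We extend their theorems to an infinite family of pattern sets and strengthen them by a letter-by-letter inequality for vincular patterns. We find a second such family, which begins with the pair $23154$, $45132$. We then prove that $231\oplus\sigma$ and $312\oplus\sigma$ are equivalent with respect to descent tops and ascent bottoms for every nonempty pattern $\sigma$. This gives the two remaining equivalences in Burstein's conjecture, and we complete the proof of the conjecture.
\end{abstract}

\section{Introduction}

For a word $\pi=\pi_1\cdots\pi_n$ with distinct letters, the sets of descent tops, ascent tops and ascent bottoms are
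\[
\DT(\pi)=\{\pi_i:\pi_i>\pi_{i+1}\},\quad
\AT(\pi)=\{\pi_{i+1}:\pi_i<\pi_{i+1}\},\quad
\AB(\pi)=\{\pi_i:\pi_i<\pi_{i+1}\}.
\]
The \emph{peak word} $\PW(\pi)$ lists the letters of $\DT(\pi)\cap\AT(\pi)$ from left to right. Let $r_v(\pi)$ count the descents $\pi_i>v>\pi_{i+1}$ to the right of the letter $v$, and let $\ell_v(\pi)$ count the ascents $\pi_i<v<\pi_{i+1}$ to its left. Thus $\sum_v r_v$ and $\sum_v\ell_v$ are the vincular pattern statistics $(2\text{-}31)$ and $(13\text{-}2)$. Reversal, written $\rev$, exchanges $\DT$ with $\AT$ and $r_v$ with $\ell_v$.

Throughout, $n\ge1$ and $\Sigma$ is a nonempty set of nonempty patterns. We write $\Av_n(\Sigma)$ for the permutations of $[n]$ avoiding all of them. We put $\alpha\oplus\Sigma=\{\alpha\oplus\sigma:\sigma\in\Sigma\}$, where $\alpha\oplus\sigma$ is $\alpha$ followed by a copy of $\sigma$ on larger letters. We write $\tau\sim\tau'$ if $\DT$ has the same distribution on $\Av_n(\tau)$ and $\Av_n(\tau')$ for all $n$.

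\subsection*{Previous results}

Burstein \cite[Conjecture 11]{Bur} conjectured that the non-singleton classes of $\sim$ on patterns of length four are
\begin{equation}\label{classes}
\begin{gathered}
\{1243,3412\},\quad\{2143,3421\},\quad\{1423,2413\},\\
\{2314,3124\},\quad\{2431,3142,3241,4132\}.
\end{gathered}
\end{equation}
Zhou, Zang and Yan \cite{ZZY} proved $1423\sim2413$ and $3142\sim3241\sim4132$. Dong, Liu and Zhao \cite{DLZ} found a bijection $\Av_n(2143)\to\Av_n(3421)$ that preserves $\DT$ and reverses $\PW$. Zhang and Zhao \cite{ZZ} found bijections $\Av_n(2143)\to\Av_n(3421)$ and $\Av_n(1243)\to\Av_n(3412)$ that preserve both $\DT$ and $\AT$ and reverse $\PW$. To our knowledge, $2314\sim3124$ and $2431\sim3241$ have remained open.

For longer patterns, the unrefined Wilf-equivalences of $12\oplus\sigma$ with $21\oplus\sigma$ (West; see \cite{BWX}) and of $231\oplus\sigma$ with $312\oplus\sigma$ (Stankova and West \cite{SW}) are classical. Burstein proved $231\sim312$. He conjectured refinements of the Stankova--West theorem by $\DT$ and by $\AB$ on Ferrers boards \cite[Conjectures 16 and 17]{Bur}.

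\subsection*{New results}

Call $\Sigma$ \emph{peak-closed} if each member has the form $p_1>b_1<p_2>b_2<\dots<p_k>b_k$, and raising any $p_i$ to a larger unused real value gives a word whose pattern is again in $\Sigma$. Every permutation $\rho$ of $[k]$ gives an example:
\[
\Sigma_\rho=\{p_1\rho_1p_2\rho_2\cdots p_k\rho_k:\ \{p_1,\dots,p_k\}=\{k+1,\dots,2k\}\}.
\]
Thus $\Sigma_1=\{21\}$ and $\Sigma_{12}=\{3142,4132\}$.

\begin{theorem}\label{A}
If $\Sigma$ is peak-closed, there is an explicit bijection $\theta:\Av_n(21\oplus\Sigma)\to\Av_n(12\oplus\Sigma)$ such that
\[
(\DT,\AT,\PW)(\theta\pi)=(\AT,\DT,\PW)(\pi)
\quad\text{and}\quad r_v(\theta\pi)\ge r_v(\pi)\ \text{ for all }v.
\]
For arbitrary $\Sigma$, there is a bijection between these sets that preserves $\PW$ and $\DT\cup\AT$ and satisfies the same inequalities.
\end{theorem}

For $\Sigma=\{21\}$, the maps $\phi=\rev\circ\,\theta$ and $\psi=\rev\circ\,\theta^{-1}$ give the two main theorems of \cite{ZZ}. We do not claim that these two maps differ from those of \cite{ZZ}, but the inequalities $\ell_v(\phi\pi)\ge r_v(\pi)$ are new. They show that for all $S\subseteq[n]$ and all $m$,
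\[
\begin{split}
&\#\{\pi\in\Av_n(2143):\DT(\pi)=S,\ (2\text{-}31)\pi\le m\}\\
&\qquad\ge\#\{\pi\in\Av_n(3421):\DT(\pi)=S,\ (13\text{-}2)\pi\le m\}.
\end{split}
\]
Dumont permutations of the first kind are the case $S=\{2,4,\dots,n\}$. In that case this is a dominance relation between the two distributions compared by Burstein and Jones \cite[Section 5]{BJ}.

\begin{theorem}\label{B}
If $\Sigma$ is peak-closed, there is an explicit bijection $\Av_n(231\oplus\Sigma)\to\Av_n(\rev(231\oplus\Sigma))$ that preserves $\DT$ and $\AT$ and reverses $\PW$. In particular, there is such a bijection $\Av_n(23154)\to\Av_n(45132)$. Moreover,
\[
\sum_{\pi\in\Av_n(231\oplus\Sigma)}t^{|\DT(\pi)|}=\sum_k\gamma_k\,t^k(1+t)^{n-1-2k}
\]
with nonnegative integers $\gamma_k$.
\end{theorem}

\begin{theorem}\label{C}
For every $\Sigma$, the pair $(\DT,\AB)$ has the same distribution on $\Av_n(231\oplus\Sigma)$ and on $\Av_n(312\oplus\Sigma)$.
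\end{theorem}

This proves Conjectures 16 and 17 of \cite{Bur} for ordinary permutations, that is, for square boards, and it does so for the two statistics jointly. We make no claim about those conjectures for other shapes.

\begin{theorem}\label{D}
Burstein's Conjecture 11 is true: the non-singleton classes of $\sim$ on patterns of length four are exactly those in \eqref{classes}.
\end{theorem}

We use three classical ideas: the reduction to boards \cite{BW,BWX}, the histories of Fran\c con and Viennot \cite{FV}, and the flips of Foata and Strehl \cite{FS}. The state spaces in Sections \ref{s231} and \ref{s312} are in the spirit of Jel\'inek's work on matchings \cite{Jel}. The new ingredients are boards whose columns hold words of unspecified length, and an explicit linear map that intertwines the transfer operators for $231$ and $312$. The proofs of Theorems \ref{A}--\ref{C} are self-contained. Theorem \ref{D} also uses the equivalences from \cite{ZZY} quoted above and the ordinary Wilf classification in length four.

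\section{Boards and skeletons}

A letter of a word has \emph{type} $\tP$ if it is both an ascent top and a descent top, $\tA$ if it is an ascent top only, $\tD$ if it is a descent top only, and $\tV$ if it is neither.

\subsection*{Fillings and histories}

A \emph{board} consists of a finite set $X$ of integers and a possibly empty sequence of \emph{ceilings} $h_1\ge\dots\ge h_k$, none of which lies in $X$. A \emph{filling} is a tuple $(w_1,\dots,w_k)$ of nonempty words that together use each letter of $X$ once, such that all letters of $w_i$ are less than $h_i$. The lengths of the $w_i$ are not prescribed. Types and descent tops are computed within each $w_i$. A filling \emph{contains} a pattern $\alpha$ if, for some $i$, the letters of $w_1\cdots w_i$ that are less than $h_i$ contain $\alpha$.

We \emph{sweep} a filling by processing the letters and ceilings in decreasing order, with equal ceilings taken in order of index. We keep a list of nonempty words called \emph{slots}, initially empty.
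\begin{itemize}
\item At a ceiling $h_i$, append $w_i$ to the right end of the list.
\item At a letter $v$, which is now the largest letter in the slots, write its slot as $avb$. Replace that slot by those of $a,b$ that are nonempty.
\end{itemize}
Here $v$ is an ascent top exactly when $a$ is nonempty, and a descent top exactly when $b$ is nonempty. So the number of slots rises by one at a ceiling or a letter of type $\tP$, falls by one at type $\tV$, and is unchanged at types $\tA$ and $\tD$. The concatenation of the slots is the \emph{current word}. The \emph{history} records, for each letter, its type and the index of its slot.

\begin{lemma}\label{hist}
Fix a board.
\begin{enumerate}
\item A choice of types and indices is the history of a filling if and only if each index refers to an existing slot and no slot remains at the end. The filling is then unique.
\item A filling contains $\alpha$ if and only if some current word does. In that case, for some $v$, the current word just before $v$ is processed has an occurrence of $\alpha$ with largest letter $v$.
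\item If two histories differ only at letters that have type $\tA$ or $\tD$ in both, then $\PW(w_i)$ is the same in the two fillings for every $i$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), run the sweep backwards from the empty list. At $v$, the type and index say how to form the slot $avb$. At $h_i$, remove the last slot and call it $w_i$; its letters are less than $h_i$. Under the hypothesis of (c), corresponding slots in the two backward runs always have the same subsequence of letters of type $\tP$, by induction. This proves (c).

For (b), if $h_i$ is the last ceiling processed, the current word is a subsequence of $w_1\cdots w_i$ with all letters less than $h_i$. Conversely, an occurrence in the filling with largest letter $v$ lies in words whose ceilings exceed $v$. So it lies in the current word just before $v$ is processed.
\end{proof}

\subsection*{From permutations to fillings}

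Fix $\Sigma$. A \emph{$\Sigma$-occurrence} is an occurrence of a member of $\Sigma$. A letter $v$ of a permutation $\pi$ of $[n]$ is \emph{low} if the letters larger than $v$ to its right contain a $\Sigma$-occurrence. Otherwise it is \emph{high}. The last letter is always high. We need one observation.
\begin{quote}
$(*)$ If the letters to the right of a given position and above a given value contain a $\Sigma$-occurrence, then they contain one made of high letters.
\end{quote}
Indeed, take such an occurrence that starts as far right as possible. A low letter in it would give another occurrence in the same region starting further right.

The \emph{skeleton} of $\pi$ is obtained by replacing each maximal factor of low letters by a single \emph{hole} $\square$. (A factor is a consecutive subword.) Let $X$ be the set of low letters. Let $h_i$ be the largest possible minimum of a $\Sigma$-occurrence made of high letters to the right of the $i$th hole; it exists by $(*)$. This defines a board that depends only on $n$ and the skeleton.

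\begin{lemma}\label{skel}
Fix $n$ and the skeleton of some permutation $\pi$ of $[n]$.
\begin{enumerate}
\item Substituting $w_i$ for the $i$th hole is a bijection from the fillings of the board to the permutations with this skeleton.
\item The permutation avoids $\alpha\oplus\Sigma$ if and only if the filling avoids $\alpha$.
\item The types of the high letters depend only on the skeleton. Each low letter has the same type in the permutation as in the filling.
\item If $v$ is high, $r_v$ depends only on the skeleton. If $v$ is low, $r_v$ is the number of slots to the right of the slot of $v$ just before $v$ is processed, plus a number depending only on $v$ and the skeleton.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By $(*)$, in any permutation with this skeleton the letters in the $i$th hole are less than $h_i$. So they form a filling. Conversely, let $\pi'$ come from a filling. The letters of $X$ are low in $\pi'$ by the definition of the ceilings. Suppose some $b\notin X$ were low in $\pi'$. By $(*)$ this would be witnessed by letters that are high in $\pi'$, hence outside $X$. The same letters would make $b$ low in $\pi$, a contradiction.

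(b) Take an occurrence of $\alpha\oplus\sigma$ with $\sigma\in\Sigma$. The letters playing $\alpha$ are low. If the last of them lies in $w_i$, then by $(*)$ they are all less than $h_i$. Conversely, an occurrence of $\alpha$ in $w_1\cdots w_i$ below $h_i$ is completed by the occurrence that defines $h_i$.

(c) Let $b$ be a high letter that is either to the left of the $i$th hole or immediately after it. Then
\begin{equation}\label{high}
b\ge h_i,
\end{equation}
since otherwise the occurrence defining $h_i$ would make $b$ low. So the neighbours of a hole exceed all letters in it, which gives (c).

(d) Call a maximal factor of letters $\le v$ a \emph{$v$-block}. Then $r_v$ is the number of $v$-blocks to the right of the one containing $v$. Let $i$ be the number of ceilings greater than $v$. Cut the permutation just after $w_i$, or at its beginning if $i=0$.

All low letters in the right part are less than $v$, so the skeleton determines how that part divides into $v$-blocks. If $i\ge1$, then by \eqref{high} the high letters of the left part and the first letter of the right part exceed $v$. Hence no $v$-block crosses the cut, and a high $v$ lies in the right part. A low $v$ lies in the left part, whose $v$-blocks are exactly the slots just before $v$ is processed.
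\end{proof}

\section{Flips and the proof of Theorem \ref{A}}

Let $avb$ be the $v$-block of $\pi$ containing $v$. If $v$ has type $\tA$ or $\tD$, exactly one of $a,b$ is empty, and the \emph{flip} $\varphi_v$ replaces $avb$ by $bva$. For the other two types put $\varphi_v(\pi)=\pi$. This is the move called $E_v$ in \cite{ZZ}.

The flip is an involution. It moves only $v$, and only across smaller letters. It exchanges the types $\tA$ and $\tD$ at $v$. It changes no other type, because the word $ab$ is bordered by larger letters or by the ends of $\pi$ both before and after the move. So it preserves $\PW$. It also preserves every $r_u$. Indeed, for $u\ge v$ it acts inside one $u$-block, and for $u<v$ it changes neither the $u$-blocks nor their order.

\begin{lemma}\label{flip}
Let $\Sigma$ be peak-closed. Then $\pi$ and $\varphi_v(\pi)$ have the same low letters. If $v$ is high and $\alpha$ is any nonempty pattern, then $\pi$ avoids $\alpha\oplus\Sigma$ if and only if $\varphi_v(\pi)$ does.
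\end{lemma}

\begin{proof}
We may assume that $v$ has type $\tA$ or $\tD$. Take an occurrence $a_1\cdots a_m\,p_1b_1\cdots p_kb_k$ of a member of $\alpha\oplus\Sigma$, and put $b_0=a_m$. Replace each $p_i$ by the largest letter of $\pi$ positioned between $b_{i-1}$ and $b_i$. Since $\Sigma$ is peak-closed, we still have an occurrence of a member of $\alpha\oplus\Sigma$. Now each $p_i$ has type $\tP$, so $v\ne p_i$.

If $v$ is not in the occurrence, the occurrence survives the flip. If $v=b_i$ with $0\le i\le k$, and either $i\ge1$ or $m=1$, then the neighbours of $v$ in the occurrence are larger than $v$. So $v$ does not cross them, and again the occurrence survives.

For $\alpha=1$ these cases are exhaustive, so low letters stay low. They are also exhaustive when $v$ is high, because $a_1,\dots,a_m$ are low. The converses follow because $\varphi_v$ is an involution.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
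By Lemma \ref{hist}(b), a filling avoids $21$ exactly when each letter is last in the current word when it is processed. This means that it lies in the last slot and has type $\tV$ or $\tA$. Likewise, a filling avoids $12$ exactly when each letter lies in the first slot and has type $\tV$ or $\tD$.

In the history, replace ``last slot'' by ``first slot'' and $\tA$ by $\tD$. The numbers of slots do not change. By Lemma \ref{hist}(a), this is a bijection from the $21$-avoiding to the $12$-avoiding fillings of any board.

Applying it with each skeleton fixed gives, for arbitrary $\Sigma$, a bijection
\[
\theta_0:\Av_n(21\oplus\Sigma)\to\Av_n(12\oplus\Sigma).
\]
By Lemma \ref{skel}(c), it exchanges $\tA$ and $\tD$ on the low letters and changes no other type. No low letter has type $\tP$, so it preserves $\PW$. By Lemma \ref{skel}(d), it does not decrease any $r_v$. This proves the last sentence of the theorem.

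Now let $\Sigma$ be peak-closed. Let $\Phi$ apply $\varphi_v$ for every high letter $v$, in increasing order of $v$. By Lemma \ref{flip}, $\Phi$ permutes the members of $\Av_n(12\oplus\Sigma)$ with any given set of low letters. It exchanges $\tA$ and $\tD$ on the high letters, and it preserves all other types, $\PW$ and every $r_v$. So $\theta=\Phi\circ\theta_0$ has the stated properties.
\end{proof}

For example, take $\Sigma=\{21\}$ and $\pi=1724653$. The skeleton is $\square7\square653$, the ceilings are $6,5$, and the filling is $(1,24)$. This filling becomes $(42,1)$, so $\theta_0\pi=4271653$. Flipping $5$ gives $\theta\pi=4271635$.

\section{The pattern 231 and the proof of Theorem \ref{B}}\label{s231}

During the sweep, divide the list of slots into nonempty consecutive \emph{groups} as follows.
\begin{itemize}
\item At a ceiling, the new slot joins the last group. If there are no other slots, it forms a group.
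\item At a letter $v$, we require its slot to be in the last group. That group is then replaced by two groups: its slots to the left of $v$, and its slots to the right of $v$. Empty groups are discarded.
\end{itemize}
Whether the requirement is always met depends only on the history.

\begin{lemma}\label{groups}
A filling avoids $231$ if and only if the requirement is met at every letter.
\end{lemma}

\begin{proof}
Say that the groups are \emph{ordered} if every letter of each group is less than every letter of each later group. Write $xvz$ for the current word just before $v$ is processed. By Lemma \ref{hist}(b), the filling avoids $231$ exactly when, for every $v$, all letters of $x$ are less than all letters of $z$. We abbreviate this to $x<z$.

Suppose the filling avoids $231$. We show by forward induction that the requirement is met and the groups are ordered. At a letter $v$, the maximum $v$ lies in the last group, and $x<z$ keeps the groups ordered. At a ceiling, let $a$ be a letter in a group other than the last, $b$ an old letter of the last group, and $c$ a letter of the new slot. Then $a<b$, so $c<a$ would give a $231$ in the current word. Hence the groups stay ordered.

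Conversely, suppose the requirement is always met. The groups are ordered at the end, when there are none. Undoing a ceiling step keeps them ordered. Undoing a letter step forms a last group from the new maximum $v$ and at most two final groups, which also keeps them ordered. So they are always ordered. Just after $v$ is processed, $x$ and $z$ are unions of groups, and therefore $x<z$.
\end{proof}

Suppose the last group has $c$ slots and $v$ lies in the $j$th of them. The two groups that replace it have the following sizes.
\begin{equation}\label{sizes}
\begin{array}{cccc}
\tV&\tA&\tD&\tP\\ \hline
(j-1,\,c-j)&(j,\,c-j)&(j-1,\,c-j+1)&(j,\,c-j+1)
\end{array}
\end{equation}

\begin{proof}[Proof of Theorem \ref{B}]
Pair the choice $(\tA,j)$ with $(\tD,j+1)$ for $j<c$, and pair $(\tA,c)$ with $(\tD,1)$. By \eqref{sizes}, paired choices give the same group sizes once empty groups are discarded. Fix a letter $v$. If it has type $\tA$ or $\tD$, replace the choice at $v$ by its partner and keep the rest of the history. Otherwise do nothing. By Lemmas \ref{hist} and \ref{groups}, this is an involution on the $231$-avoiding fillings that preserves each $\PW(w_i)$.

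Define $\iota_v$ on $\Av_n(231\oplus\Sigma)$ to be this involution, with the skeleton fixed, when $v$ is low, and to be $\varphi_v$ when $v$ is high. By Lemmas \ref{skel} and \ref{flip}, $\iota_v$ is an involution of $\Av_n(231\oplus\Sigma)$. It exchanges $\tA$ and $\tD$ at $v$, and it preserves $\PW$ and all other types. Hence $\rev\circ\,\iota_1\circ\dots\circ\iota_n$ is the required bijection.

The last assertion follows by the standard argument (compare \cite{Bra}). A permutation with $k$ letters of type $\tP$ has $k+1$ of type $\tV$. By the involutions $\iota_v$, all assignments of $\tA$ and $\tD$ to the other $n-1-2k$ letters occur equally often. So we may take $\gamma_k$ to be the number of avoiders with $k$ letters of type $\tP$ and none of type $\tD$.
\end{proof}

\section{The pattern 312 and the proof of Theorem \ref{C}}\label{s312}

Fix a board and a set $S\subseteq X$. We show that equally many fillings with descent top set $S$ avoid $231$ and avoid $312$. Operators are composed from right to left.

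\subsection*{Transfer operators for 231}

Let $R$ be the ring of formal power series over $\mathbb Z$ in noncommuting variables $e_1,e_2,\dots$, where $\deg e_c=c$. Write $[g]_j$ for the homogeneous part of $g$ of degree $j$, which is zero for $j<0$. Put $y=e_1+e_2+\cdots$.

Encode groups of sizes $c_1,\dots,c_r$ by the monomial $e_{c_1}\cdots e_{c_r}$, and the empty list by $1$. A ceiling acts by the operator $U$ given by
\[
U(1)=e_1,\qquad U(we_c)=we_{c+1}\quad(w\text{ a monomial}).
\]
Let $g$ be a power series in $y$ and $d$ an integer, with $[g]_j=0$ for all $j\le d$. Let $\langle g,d\rangle$ be the operator that sends $1$ to $0$ and $we_c$ to $w[g]_{c+d}$. These operators are homogeneous, so they extend termwise to $R$. Put
\[
V=\langle(1+y)^2,-1\rangle,\qquad H=\langle(1+y)y,0\rangle,\qquad P=\langle y^2,1\rangle .
\]
Summing \eqref{sizes} over $j$ shows that letters of types $\tV,\tA,\tD,\tP$ act by $V,H,H,P$, respectively. So a letter outside $S$ acts by $N$ and a letter of $S$ acts by $T$, where
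\[
N=V+H,\qquad T=H+P .
\]
Start with $1$ and apply $U$, $N$ or $T$ at each step of the sweep. By Lemmas \ref{hist}(a) and \ref{groups}, the constant term of the result counts the $231$-avoiding fillings with descent top set $S$.

Since $U$ raises degree, $I+U$ is invertible on $R$, where $I$ is the identity. Define
\[
K=\Big\langle\frac{y^2}{1+y},1\Big\rangle,\qquad Z=(I+K)\,U\,(I+U)^{-1}.
\]

\begin{lemma}\label{ident}
The following identities hold on $R$:
\begin{align*}
NU&=T+I+U,& NZ&=T+I,& NK&=T,\\
TU&=KT+Z(I+U),& TZ&=KT+Z,& TK&=KT.
\end{align*}
\end{lemma}

\begin{proof}
Let $f$ be a power series in $y$. The operator $\langle g,d\rangle$ sends $w[fy]_j=\sum_{c\ge1}w[f]_{j-c}\,e_c$ to
\[
\sum_{c\ge1}w[f]_{j-c}[g]_{c+d}=w[fg]_{j+d}.
\]
Hence $\langle g,d\rangle\langle fy,d'\rangle=\langle fg,d+d'\rangle$. This gives
\[
VK=H,\qquad HK=KH=P,\qquad PK=KHK=KP.
\]
Therefore $NK=T$ and $TK=KT$.

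Next, for $c\ge1$,
\[
VU(we_c)=w[(1+y)^2]_c=H(we_c)+we_c,\qquad HU(we_c)=w[y+y^2]_{c+1}.
\]
Also $VU(1)=1$ and $HU(1)=e_1$. So
\[
VU=H+I,\qquad HU=U+P.
\]
Adding these gives $NU=T+I+U$. Since $T=(I+K)H$ and $(I+K)P=KH+KP=KT$, we also get
\[
TU=(I+K)(U+P)=Z(I+U)+KT.
\]
Finally, the identities already proved give
\begin{align*}
NZ(I+U)&=N(I+K)U=NU+TU=(T+I)(I+U),\\
TZ(I+U)&=T(I+K)U=TU+KTU=(Z+KT)(I+U).
\end{align*}
Cancelling $I+U$ on the right gives the two remaining identities.
\end{proof}

\subsection*{Transfer operators for 312}

Now label each slot $\lf$, $\lm$ or $\lc$. Put $\kappa_j=\lm\lc^{\,j-1}$ for $j\ge1$, and let $\kappa_0$ be the empty word. The rules are as follows.
\begin{itemize}
\item At a ceiling, the new slot is labelled $\lf$.
\item At a letter $v$ with slot $avb$, we require that this slot is labelled $\lf$, or that it is labelled $\lm$ and $a$ is empty. Earlier slots keep their labels, and $a$ is labelled $\lf$ if it is nonempty. The $j$ slots now to the right of $v$, including $b$ if it is nonempty, receive the labels $\kappa_j$.
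\end{itemize}

\begin{lemma}\label{chains}
A filling avoids $312$ if and only if this requirement is met at every letter.
\end{lemma}

\begin{proof}
A \emph{chain} is a maximal run of slots with labels of the form $\lm\lc\cdots\lc$. Every slot not labelled $\lf$ lies in a chain. Call a chain decreasing if the concatenation of its slots is decreasing. Write $xvz$ for the current word just before $v$ is processed. By Lemma \ref{hist}(b), the filling avoids $312$ exactly when $z$ is decreasing for every $v$. Ceiling steps do not affect the chains.

Suppose the filling avoids $312$, and all chains are decreasing just before $v$ is processed. If $v$ lies in a chain, it is the first letter of that chain, because it is the maximum. So the requirement is met. The only new chain is $z$, if nonempty, and it is decreasing. Forward induction proves one direction.

Conversely, suppose the requirement is always met. We show by backward induction that all chains are decreasing. There are none at the end. If they are decreasing just after $v$ is processed, then $z$ is decreasing, and so is $vz$. By the requirement, each chain present just before this step either lies to the left of the slot of $v$ and is unchanged, or is a factor of $vz$. So it is decreasing. In particular every $z$ is decreasing.
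\end{proof}

Let $R'$ be the ring of polynomials over $\mathbb Z$ in the noncommuting variables $\lf,\lm,\lc$. Put
\[
\epsilon(\lf)=1+\lf,\qquad\epsilon(\lm)=1,\qquad\epsilon(\lc)=0.
\]
These list the permitted outcomes for the left part $a$ of a slot. On a label word $s=s_1\cdots s_k$, a ceiling, a letter outside $S$ and a letter of $S$ act respectively by $U'(s)=s\lf$ and
\[
N'(s)=\sum_{i=1}^k s_1\cdots s_{i-1}\,\epsilon(s_i)\,\kappa_{k-i},\qquad
T'(s)=\sum_{i=1}^k s_1\cdots s_{i-1}\,\epsilon(s_i)\,\kappa_{k-i+1}.
\]
Start with $1$ and apply these operators along the sweep. By Lemmas \ref{hist}(a) and \ref{chains}, the constant term of the result counts the $312$-avoiding fillings with descent top set $S$. Separating the last term of each sum gives, for each label $q$,
\begin{equation}\label{rec}
N'(sq)=T'(s)+s\,\epsilon(q),\qquad T'(sq)=T'(s)\,\lc+s\,\epsilon(q)\,\lm .
\end{equation}

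\begin{proof}[Proof of Theorem \ref{C}]
Put $(O_{\lf},O_{\lm},O_{\lc})=(U,Z,K)$ and $(E_{\lf},E_{\lm},E_{\lc})=(I+U,\,I,\,0)$. Lemma \ref{ident} says that for each label $q$,
\[
NO_q=T+E_q,\qquad TO_q=KT+ZE_q .
\]
Define a linear map $\Lambda:R'\to R$ by $\Lambda(1)=1$ and $\Lambda(sq)=O_q\Lambda(s)$. Then $\Lambda U'=U\Lambda$ and $\Lambda(s\,\epsilon(q))=E_q\Lambda(s)$.

We claim that $\Lambda T'=T\Lambda$ and $\Lambda N'=N\Lambda$. All four maps vanish on $1$. By induction on the length of $s$ and by \eqref{rec},
\begin{align*}
\Lambda T'(sq)&=(KT+ZE_q)\Lambda(s)=TO_q\Lambda(s)=T\Lambda(sq),\\
\Lambda N'(sq)&=(T+E_q)\Lambda(s)=NO_q\Lambda(s)=N\Lambda(sq).
\end{align*}
This proves the claim. Every series in the image of $U$, $Z$ or $K$ has constant term zero, so $\Lambda$ preserves constant terms. Hence, on every board and for every $S$, equally many fillings with descent top set $S$ avoid $231$ and avoid $312$.

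By Lemma \ref{skel}(a)--(c), the skeleton and $\DT$ have the same joint distribution on $\Av_n(231\oplus\Sigma)$ and $\Av_n(312\oplus\Sigma)$. The skeleton determines the last letter $\pi_n$, and $\AB(\pi)=[n]\setminus(\DT(\pi)\cup\{\pi_n\})$. The theorem follows.
\end{proof}

\begin{remark}
The lengths of the $w_i$ must be allowed to vary. Take $X=\{1,2,3\}$ and $h_1=h_2=4$, and prescribe the lengths $2,1$. The only filling containing $231$ is $(23,1)$, which has no descent top. The only one containing $312$ is $(31,2)$, which has one.
\end{remark}

\section{Proof of Theorem \ref{D}}

\subsection*{The equivalences}

Theorem \ref{C} with $\Sigma=\{1\}$ gives $2314\sim3124$. It also shows that $\AB$ is equidistributed on the avoiders of these two patterns. Complementation $v\mapsto n+1-v$ turns ascent bottoms into descent tops, and it turns $2314,3124$ into $3241,2431$. Hence $3241\sim2431$. Theorem \ref{A}, or \cite{ZZ}, gives $2143\sim3421$ and $1243\sim3412$. The other equivalences in \eqref{classes} are those of \cite{ZZY}.

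\subsection*{There are no others}

This is a finite check. Some pairs are separated below only at $n=8$, so we give the details.

Equivalent patterns of length four have the same descent top set, as one sees by taking $n=4$. They also have the same value of $|\Av_7|$. By the ordinary Wilf classification \cite[Chapter 4]{Bona}, this value is $2740$ for the symmetries of $1342$ and $2413$, is $2762$ for $1324$ and $4231$, and is $2761$ for the other twelve patterns. After these two tests, the only sets that still need to be split are
\[
\{1243,3412,2341,4123\},\qquad\{1342,1423,2413\},\qquad\{1432,4312\}.
\]
Let $F_\tau(n,S)=\#\{\pi\in\Av_n(\tau):\DT(\pi)\subseteq S\}$, and put
\[
\Delta_\tau=F_\tau(8,\{5,6,8\})-F_\tau(7,\{5,6,7\}).
\]
These numbers are invariants of $\sim$, so the following values finish the proof.
\[
\begin{array}{ll}
\toprule
F_\tau(6,\{5,6\})&86\text{ for }1243\text{ and }4123,\quad 87\text{ for }2341\\
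\Delta_\tau&280\text{ for }1243,\quad282\text{ for }4123\\
F_\tau(7,\{5,6,7\})&597\text{ for }1342,\quad595\text{ for }1423\\
F_\tau(8,\{5,6,7,8\})&5240\text{ for }4312,\quad5242\text{ for }1432\\
\bottomrule
\end{array}
\]

We now derive them. In each case the \emph{small} letters $1,2,3,4$ are not descent tops. Let the \emph{frame} $\rho$ be the pattern of the other letters; it must avoid $\tau$. Number its gaps $0,1,\dots,n-4$ from the left. The small letters in each gap increase. So the permutation is determined by $\rho$ and the word $u=u_1u_2u_3u_4$, where $u_v$ is the gap containing $v$. A gap is \emph{dead} if inserting a new minimum at its left end creates $\tau$, and \emph{live} otherwise.

If $\DT(\pi)\subseteq\{5,6,8\}$ and $n=8$, then $7$ is last or is immediately followed by $8$. For $\tau=1243$ and $\tau=4123$, deleting $8$ shows that the second case contributes $F_\tau(7,\{5,6,7\})$, because $34$ is not a factor of $\tau$. So $\Delta_\tau$ counts the cases in which $\rho$ ends in $3$ and gap $4$ is unused.

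\paragraph{The pattern 1243.}
Insert the small letters in decreasing order, each at the left end of its gap. Call a live gap \emph{tight} if a descent lies entirely to its right. Suppose there are $w$ tight gaps and $f$ other usable live gaps. Insertion in a tight gap kills it and all gaps to its left. Insertion in another gap makes all live gaps to its left tight. So the number $a_j(w,f)$ of ways to insert $j$ letters satisfies $a_0=1$ and
\[
a_{j+1}(w,f)=\sum_{0\le i<w}a_j(i,f)+\sum_{0\le i<f}a_j(w+i,f-i).
\]
We have $a_1(w,f)=w+f$ and $a_j(0,1)=1$. With $b=\sum_j\binom4j a_j$, the recurrence gives
\[
\begin{array}{c|ccccccccc}
(w,f)&(1,1)&(0,2)&(2,1)&(1,2)&(0,3)&(3,1)&(2,2)&(1,3)&(0,4)\\ \hline
a_2&3&4&6&8&9&10&13&15&16\\
a_3&4&7&10&18&23&20&35&47&54\\
a_4&5&11&15&35&51&35&80&125&156\\
b&48&72&104&168&210&192&315&420&485
\end{array}
\]
The frames $12$ and $21$ have $(w,f)=(0,3)$ and $(1,2)$, giving $51+35=86$. With gap $4$ unused, the frames $2143$, $1423$, $2413$, $4123$, $4213$ have $(w,f)=(1,1)$, $(1,2)$, $(1,2)$, $(1,3)$, $(2,2)$. So $\Delta_{1243}=5+35+35+125+80=280$.

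\paragraph{The pattern 4312.}
Small letters in gap $0$ do not affect avoidance: they could only play the $4$, and the first frame letter can replace them. Call another live gap tight if a descent lies entirely to its left. Insertion in a tight gap kills it and the tight gaps to its left. Insertion in a non-tight gap other than $0$ makes all live gaps to its right tight. So the same recurrence holds for the gaps other than $0$, and a frame contributes $b(w,f)$.

The fourteen frames avoiding $321$ have $(w,f)=(0,4),(1,3),(2,2),(3,1)$ with multiplicities $1,3,5,5$. The frames $1432,2431,3421$ have $(1,2)$. The frames $3214,4132,4213$ have $(2,1)$. The frames $3241,4231,4321$ have $(1,1)$. The total is
\[
485+3\cdot420+5\cdot315+5\cdot192+3(168+104+48)=5240.
\]

\paragraph{The pattern 4123.}
Again gap $0$ does not affect avoidance. The other small letters must lie in live gaps, avoid $123$, and decrease between the two letters of any inversion of $\rho$. In the frames below, no inversion encloses two live gaps. So the conditions amount to avoiding $123$ and respecting the listed capacities of gaps $1,2,\dots$. Let $c_j$ count the ways to place $j$ letters in these gaps.
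\[
\begin{array}{cllr}
\rho&\text{capacities}&c_0,\dots,c_4&\sum_j\binom4jc_j\\ \hline
12&2,2&1,2,4,4,2&51\\
21&1,2&1,2,3,2,0&35\\ \hline
1243&2,2,1&1,3,8,13,12&125\\
2143&1,2,1&1,3,7,9,5&96\\
1423&2,0,1&1,2,3,2,0&35\\
2413&1,0,1&1,2,2,0,0&21\\
4213&0,0,1&1,1,0,0,0&5
\end{array}
\]
The two totals are $86$ and $\Delta_{4123}=282$.

\paragraph{The pattern 1432.}
The live gaps are those around and within the longest $321$-avoiding suffix of $\rho$. Call a gap \emph{falling} if it lies inside a descent of that suffix. The word $u$ must avoid $132$, and it must have no subsequence $ik$ with $i<d<k$ for a falling gap $d$.

Let $G_m(t)$ be the generating function of $132$-avoiding words on $m$ letters:
\[
G_m=1+mt+m^2t^2+\Big(m^3-\tbinom m3\Big)t^3+\Big(m+14\tbinom m2+27\tbinom m3+14\tbinom m4\Big)t^4+\cdots.
\]
Let $d$ be the first falling gap. An admissible word factors uniquely as an admissible word on the gaps $\ge d$, followed by a $132$-avoiding word on the live gaps $\le d$ that does not begin with $d$. Every such product is admissible. So if the suffix has increasing runs of lengths $l_1,\dots,l_r$, the frame contributes the coefficient of $t^4$ in $(1-t)^{r-1}\prod_iG_{l_i+1}$.
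\[
\begin{array}{l|cccccc}
\text{run lengths}&(4)&(1,3),(3,1)&(2,2)&(1,2,1)&(1,2),(2,1)&(1,1)\\ \hline
\text{number of frames}&1&6&5&2&6&3\\
\text{contribution of each}&485&326&275&233&136&48
\end{array}
\]
The total is $5242$.

\paragraph{The patterns 2341, 1342 and 1423.}
For $2341$, the word $u$ must have no subsequence $kij$ with $i\le j<k$. For $1342$, it must have no $ikj$ with $i\le j<k$. For $1423$, it must have no $ijk$ with $i<j\le k$. These conditions exclude the occurrences that use at least three small letters. Occurrences using one or two small letters forbid the further subsequences below. Each count is split according to the number of distinct letters in $u$.
\[
\begin{array}{clll}
\tau&\rho&\text{also forbidden}&\text{words per frame}\\ \hline
2341&21&\text{none}&3+27+21=51\\
&12&20&3+21+12=36\\ \hline
1342&321&\text{none}&4+54+84+14=156\\
&231&0&3+27+21=51\\
&132&02,\ 03&4+42+50+7=103\\
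&213,\ 312&03,\ 13&4+42+50+7=103\\
&123&02,\ 03,\ 13&4+36+36+5=81\\ \hline
1423&123&\text{none}&4+54+84+14=156\\
&312&0&3+27+21=51\\
&213&01&4+48+64+9=125\\
&132&02,\ 12&4+42+50+7=103\\
&231,\ 321&01,\ 02,\ 12&4+36+36+4=80
\end{array}
\]
The totals are $87$, $597$ and $595$. This completes the proof of Theorem \ref{D}. \qed

\end{document}
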